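\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{case}{Case}

\title[Descent complexes]{Minimal fillings, boundary rigidity, and a common generalization of systolic and Helly complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce descent complexes, a class of flag simplicial complexes which contains the systolic complexes, the Helly complexes, and the Euclidean buildings of type $\widetilde A_n$, and which has a local-to-global characterization. We prove that every top-dimensional chain of a descent complex is a minimal filling: any complex in which its boundary bounds, without shortcuts, has at least as many vertices. This is a discrete analogue of the minimal filling conjecture of Burago and Ivanov, valid in all dimensions and for fillings of arbitrary topology. We also prove that groups acting geometrically on descent complexes are biautomatic. Finally, we give a single polynomial time algorithm which reconstructs, from their boundary distances, the finite complexes of a class containing all weakly systolic and Helly complexes. These results address three questions of Blufstein, Chalopin, and Chepoi (2025).
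\end{abstract}

\maketitle

\section{Introduction}

When the geodesics of a space are well behaved, one expects the distances between boundary points to control the interior. In Riemannian geometry this expectation takes the form of two conjectures. Michel~\cite{Mi} conjectured that a simple manifold is \emph{boundary rigid}, i.e., determined by its boundary distances. Burago and Ivanov~\cite{BuIv} conjectured that it is a \emph{minimal filling} in the sense of Gromov~\cite{Gr}: a manifold with the same boundary and no smaller boundary distances has no smaller volume. Boundary rigidity is known for simple surfaces~\cite{PeUh}, and both statements are known for metrics close to a flat one~\cite{BuIv}. In general both are open.

The discrete theory started with a question of Benjamini, answered by Haslegrave~\cite{Ha}: triangulated discs with all inner degrees at least 6 are boundary rigid. Rigidity was then established for CAT(0) cube complexes~\cite{HaScTaTa,ChCh} and, by Blufstein, Chalopin, and Chepoi~\cite{BCC}, for systolic and Helly complexes. The paper~\cite{BCC} asks whether systolic complexes can be reconstructed in polynomial time, and whether these classes are minimal fillings when volume is replaced by the number of vertices. It also asks for a common generalization of its two rigidity theorems, and points out that a geometry containing both classes would allow a unified treatment of systolic and Helly groups. Since then, Blufstein~\cite{Bl} identified a Helly complex with the Hellyfication of its boundary, and the filling question for Helly complexes was treated in~\cite{BCC2}. In this article we construct a common geometry and use it to study all three problems.

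Systolic complexes~\cite{Ch,JaSw} are the clique complexes of bridged graphs, in which balls are convex. Helly complexes~\cite{CCHO,CCGHO} are the clique complexes of the graphs in which pairwise intersecting balls have a common vertex. A third family, studied by Haettel and Huang~\cite{HaHu}, consists of quotients of lattices by an action of $\mathbb Z$. It includes the buildings of type $\widetilde A_n$ and the Cayley graphs of Garside groups modulo the Garside element. It is not covered by the first two: for $n\ge 3$, the Coxeter group $\widetilde A_n$ is neither Helly~\cite{Ho} nor systolic~\cite{JaSw2}. The graphs of all three families are weakly modular, but this property is too weak for our purposes. For instance, it does not force the clique complex to be simply connected.

We strengthen weak modularity by two conditions (D1) and (D2), stated in Definition~\ref{def:descent}. Fix a basepoint, and call \emph{parents} of a vertex $u$ its neighbors that are closer to the basepoint. Condition (D1) says that all parents of $u$ have a common parent, and it is also required when the basepoint is replaced by an edge. Condition (D2) says that a neighbor of $u$ on the same sphere is adjacent to a parent of $u$ which is adjacent to all the other parents. We call such graphs \emph{descent graphs} and their clique complexes \emph{descent complexes}. All graphs in this article are locally finite.

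\begin{theorem}\label{thm:geometry}
Weakly bridged graphs, Helly graphs, and lattice quotients are descent graphs. Descent complexes are contractible. Conversely, a simply connected flag complex is a descent complex as soon as {\rm (D1)} holds at distance $3$ and {\rm (D2)} holds at distance $2$.
\end{theorem}

Our main result is the discrete form of the Burago--Ivanov conjecture for this class. Chains have coefficients in an arbitrary abelian group, and $d_X$ denotes the distance in the 1-skeleton of $X$.

\begin{theorem}\label{thm:filling}
Let $X$ be a descent complex of dimension $n\ge 1$, let $c$ be a nonzero $n$-chain of $X$, and let $\Gamma$ be the subcomplex supporting $\partial c$. Let $Y$ be any finite connected simplicial complex containing $\Gamma$, such that $\partial c$ bounds in $Y$ and $d_Y(x,y)\ge d_X(x,y)$ for all vertices $x,y$ of $\Gamma$. Then $Y$ has at least as many vertices as the support of $c$.
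\end{theorem}

No assumption is made on the curvature, the dimension, or the topology of $Y$. For a Helly complex $X$, the identity of $\Gamma$ extends to a nonexpansive map $Y\to X$, and the theorem follows at once. Such a map need not exist already when $X$ is the triangular grid. We replace it by a lexicographic projection, which may expand distances but cannot miss a vertex enclosed by $\Gamma$.

\begin{corollary}\label{cor:filling}
Let $X$ be a finite descent complex which is a pseudomanifold. Let $Y$ be a finite connected complex containing $\partial X$, in which the mod $2$ fundamental cycle of $\partial X$ bounds, and such that $d_Y\ge d_X$ on $\partial X$. Then $|V(Y)|\ge |V(X)|$. In particular, a triangulated disc with all inner degrees at least $6$ has the least number of vertices, edges, and triangles among all triangulated surfaces, of any genus and orientable or not, that fill its boundary without shortcuts.
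\end{corollary}

When the competing surface is a disc, area inequalities of this kind are due to Ivanov~\cite{Iv} for Finsler metrics, and were discretized by Cossarini~\cite{Co}. The hypothesis on $X$ in Corollary~\ref{cor:filling} cannot be dropped. Example~\ref{ex:fail} shows that neither the class of all systolic complexes nor that of all CAT(0) cube complexes has the minimal filling property as defined in~\cite{BCC}.

For boundary rigidity we use a strong form (D3) of (D2), in which an edge of a sphere is replaced by a clique.

\begin{theorem}\label{thm:rigidity}
The class of clique complexes of finite dismantlable graphs satisfying {\rm (D3)} is boundary rigid. A complex of this class with $n$ vertices and $n_0$ boundary vertices can be reconstructed from its boundary distances in $O(n\cdot n_0^3)$ time. The class contains all finite weakly systolic and Helly complexes, and it is closed under retracts and strong products.
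\end{theorem}

This contains the rigidity theorems of~\cite{BCC}. It also answers their question on polynomial reconstruction of systolic complexes, which they solved in dimension 2. Our last result is a unified treatment of the corresponding groups.

\begin{theorem}\label{thm:groups}
Every group acting geometrically on a descent graph is biautomatic.
\end{theorem}

Biautomaticity was known, by separate arguments, for systolic groups~\cite{JaSw}, for Helly groups~\cite{CCGHO}, and for uniform lattices in buildings of type $\widetilde A_n$ (see~\cite{Sw}). By Theorem~\ref{thm:geometry}, our hypothesis can be checked in balls of radius 3, and these balls need not all come from the same family.

\section{Preliminaries}

\subsection{Graphs and simplicial complexes}
Graphs are simple, connected, and locally finite. We write $u\sim v$ for adjacency and $d$ for the graph distance. We denote by $I(u,v)$ the set of vertices on geodesics from $u$ to $v$, by $B_k(s)$ and $S_k(s)$ the ball and the sphere of radius $k$ centered at $s$, and we set $N(u)=S_1(u)$ and $N[u]=B_1(u)$. A \emph{common neighbor} of a set $A$ is a vertex adjacent to all vertices of $A$. We set $N^*[A]=\bigcap_{a\in A}N[a]$. An \emph{admissible set} is a nonempty intersection of a finite nonempty family of balls. Admissible sets are finite.

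A \emph{retract} of $G$ is a subgraph onto which $G$ has a nonexpansive retraction; it is an isometric subgraph. The \emph{strong product} of two graphs is the product of their vertex sets with the maximum metric. A vertex $u$ is \emph{dominated} by $v\ne u$ if $N[u]\subseteq N[v]$. In this case $d(s,v)\le d(s,u)$ for all $s\ne u$, and $G-u$ is a retract of $G$. A finite graph is \emph{dismantlable} if it can be reduced to one vertex by successively deleting dominated vertices. Retracts and strong products of dismantlable graphs are dismantlable~\cite{NoWi}.

The \emph{clique complex} $X$ of a graph has the cliques as simplices; such complexes are called \emph{flag}. We write $X[A]$ for the subcomplex induced by $A$ and $X-v$ for $X[V(X)\setminus\{v\}]$. We call $A$ \emph{contractible} if $X[A]$ is contractible, and in particular nonempty. We will use a standard gluing argument.

\begin{lemma}\label{lem:glue}
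Let $A\subseteq A'$ be finite sets of vertices of a flag complex $X$. If $A$ is contractible and $A\cap N^*[\tau]$ is contractible for every clique $\tau\subseteq A'\setminus A$, then $A'$ is contractible.
\end{lemma}

\begin{proof}
Add to $X[A]$ the joins $\tau*X[A\cap N^*[\tau]]$ in order of increasing $|\tau|$. Each of them is contractible and is attached along the contractible complex $\partial\tau*X[A\cap N^*[\tau]]$.
\end{proof}

\subsection{Boundaries of simplicial complexes}
A simplex is \emph{free} if it is a facet of exactly one simplex. In a flag complex, this means that it has exactly one common neighbor. As in~\cite{BCC}, the \emph{boundary} $\partial X$ consists of the free simplices and their faces. By convention, a one-vertex complex is its own boundary. Vertices outside $\partial X$ are called \emph{inner}. A class of finite complexes is \emph{boundary rigid} if, for any $X,Y$ in the class, every bijection $V(\partial X)\to V(\partial Y)$ carrying $d_X$ to $d_Y$ extends to an isomorphism $X\to Y$.

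A complex is a \emph{pseudomanifold} if all its maximal simplices have the same dimension $n\ge1$ and every $(n-1)$-simplex lies in at most two of them. The sum of its free simplices is the mod 2 \emph{fundamental cycle} of its boundary.

\subsection{Bridged graphs, Helly graphs, and lattice quotients}
For $d(s,u)=k\ge1$, let
\[
P_s(u)=N(u)\cap S_{k-1}(s),\qquad W_s(u)=\{w\in P_s(u): P_s(u)\subseteq N[w]\}.
\]
The vertices of $P_s(u)$ are the \emph{parents} (or \emph{$s$-parents}) of $u$. The set $W_s(u)$ is a clique, possibly empty. A graph is \emph{weakly modular} if it satisfies the following conditions for all $s$ and all $k\ge2$.
\begin{enumerate}
\item[(TC)] Two adjacent vertices of $S_k(s)$ have a common parent.
\item[(QC)] Two nonadjacent vertices of $S_k(s)$ with a common neighbor in $S_{k+1}(s)$ have a common parent.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 3.1]{CCHO}}]\label{thm:CCHO}
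Suppose that $G$ satisfies {\rm (TC)} and {\rm (QC)} for $k=2$, and that filling all triangles and induced $4$-cycles of $G$ gives a simply connected complex. Then $G$ is weakly modular.
\end{theorem}

The \emph{weakly bridged} graphs are the weakly modular graphs without induced 4-cycles. The \emph{bridged} graphs are those which also have no induced 5-cycles. Their clique complexes are the \emph{weakly systolic} and \emph{systolic} complexes. A simply connected 2-dimensional complex is systolic if and only if the links of its vertices have no cycles of length less than 6~\cite{Ch,JaSw}.

\begin{lemma}[{\cite[Proposition 4.3]{ChOs}}]\label{lem:SD}
In a weakly bridged graph, for every clique $\tau\subseteq S_k(s)$ with $k\ge1$, the common neighbors of $\tau$ in $S_{k-1}(s)$ form a nonempty clique.
\end{lemma}

A graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex. Finite weakly bridged graphs and finite Helly graphs are dismantlable~\cite{AnFa,ChOs,BaPe}.

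Finally, let $\mathcal L$ be a lattice with an automorphism $x\mapsto x+1$ such that $x<x+1$ for all $x$. Suppose that for all $x,y$ there is $k$ with $y\le x+k$. The \emph{lattice quotient} is the graph on $\mathcal L/\mathbb Z$ in which two distinct orbits are adjacent if they have representatives with $x\le y\le x+1$. Two orbits are at distance at most $k$ if and only if they have representatives with $x\le y\le x+k$. Indeed, one direction follows by lifting a path, and the other by considering the path $y\wedge(x+i)$, $0\le i\le k$. See~\cite{HaHu} for this construction and for the examples mentioned in the introduction.

\section{Descent graphs}

In this section we define descent graphs, establish the properties of their balls used later, and prove Theorem~\ref{thm:geometry}.

\begin{definition}\label{def:descent}
A \emph{descent graph} is a graph satisfying the following two conditions.
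\begin{enumerate}
\item[(D1)] If $s,s'$ are equal or adjacent and $d(s,u)=d(s',u)=k\ge 3$, then some vertex of $B_{k-2}(s)\cap B_{k-2}(s')$ is adjacent to all vertices of $P_s(u)\cap P_{s'}(u)$.
\item[(D2)] If $d(s,u)=k\ge2$, then every vertex of $N[u]\cap S_k(s)$ has a neighbor in $W_s(u)$.
\end{enumerate}
We will also consider the following strengthening of (D2).
\begin{enumerate}
\item[(D3)] If $d(s,u)=k\ge1$, then every clique of $B_k(s)$ containing $u$ is contained in $N[w]$ for some $w\in W_s(u)$.
\end{enumerate}
We say that a condition holds \emph{at distance $k$} if it holds for this value of $k$.
\end{definition}

For $d(s,u)=k\ge2$, let $R_s(u)$ be the set of common neighbors of $P_s(u)$ in $S_{k-2}(s)$. For $k\le1$, set $R_s(u)=\{s\}$. Thus $R_s(u)=\{s\}$ whenever $k\le 2$. The case $s=s'$ of (D1) says that $R_s(u)$ is always nonempty, and it implies (QC). Condition (D2) implies (TC) and that $W_s(u)$ is nonempty. Strong quadrangle conditions like the case $s=s'$ of (D1) have appeared for absolute retracts of bipartite graphs~\cite{BaDaSc}, for graphs with convex balls~\cite{ChChGi}, and for lattice quotients~\cite{HaHu}.

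\subsection{The three families}

\begin{lemma}\label{lem:examples}
Weakly bridged graphs and Helly graphs satisfy {\rm (D1)} and {\rm (D3)}. Lattice quotients satisfy {\rm (D1)} and {\rm (D2)}.
\end{lemma}

\begin{proof}
Let $G$ be a Helly graph. For (D1), apply the Helly property to $B_{k-2}(s)$, $B_{k-2}(s')$, and the balls $N[p]$ with $p\in P_s(u)\cap P_{s'}(u)$. For (D3), apply it to $B_{k-1}(s)$ and the balls $N[x]$ with $x\in N[u]\cap B_k(s)$.

Let $G$ be weakly bridged. By Lemma~\ref{lem:SD}, $W_s(u)=P_s(u)$ and (D3) holds. For (D1), we may assume that the clique $A=P_s(u)\cap P_{s'}(u)$ is nonempty. It has a common neighbor $q\in S_{k-2}(s)$, and we are done unless $d(s',q)=k-1$. In that case the clique $A\cup\{q\}$ has a common neighbor $w\in S_{k-2}(s')$. Any $t\in P_s(q)$ also belongs to the clique $P_{s'}(q)$. Hence $w\in N[t]$ and $d(s,w)\le k-2$.

Let $G$ be a lattice quotient and $d(s,u)=k\ge2$. Choose representatives with $s\le u\le s+k$. Since the distance is exactly $k$,
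\begin{equation}\label{eq:tight}
s+i\le u \text{ implies } i\le0,\qquad\text{and}\qquad u\le s+i\text{ implies } i\ge k.
\end{equation}
Represent the vertices of $N[u]$ by elements $x$ with $u-1\le x\le u$. If $s+i\le x\le s+i+j$, then \eqref{eq:tight} gives $i\le 0$ and $i+j\ge k-1$. Taking $j=k-1$, we see that the parents of $u$ form the interval $[a,b]$, where $a=(u-1)\vee s$ and $b=u\wedge(s+k-1)$. Comparable elements of $[u-1,u]$ are equal or adjacent in $G$, so $a,b\in W_s(u)$. Taking $j=k$, we see that every $x\in N[u]\cap S_k(s)$ satisfies $x\ge a$ (if $i=0$) or $x\le b$ (if $i=-1$). This proves (D2).

For (D1), choose also $s'\le u\le s'+k$. We have $s\le s'+i\le s+1$ for some $i$, and \eqref{eq:tight} for $s'$ forces $i\in\{0,1\}$. Hence $s'\le s+1$ and $s\le s'+1$. Set
\[
b'=u\wedge(s+k-1)\wedge(s'+k-1),\qquad q=(b'-1)\vee s\vee s'.
\]
Every $p\in P_s(u)\cap P_{s'}(u)$ satisfies $q\le p\le b'\le q+1$. Since $k\ge3$, we have $s\le q\le s+k-2$ and $s'\le q\le s'+k-2$. So $q$ is the required vertex.
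\end{proof}

\subsection{Intersections of balls}\label{sec:balls}
In this subsection we assume only (D2) and the case $s=s'$ of (D1). The next lemma is a discrete form of the convexity of distance functions. The first inequality alone defines meshed graphs (see~\cite{BaCh}). The point is that it can be achieved without leaving any ball.

\begin{lemma}\label{lem:midpoint}
Let $d(x,y)=2$ and let $s$ be a vertex. Then $x$ and $y$ have a common neighbor $w$ such that
\[
2d(s,w)\le d(s,x)+d(s,y)\quad\text{and}\quad d(t,w)\le\max\{d(t,x),d(t,y)\}\ \text{ for all } t.
\]
\end{lemma}

\begin{proof}
Note that $P_x(y)=P_y(x)=N(x)\cap N(y)$, and let $W=W_x(y)=W_y(x)$. Every $w\in W$ satisfies the second inequality. Otherwise $x,y\in P_t(w)$, and a vertex of $R_t(w)$ is a common neighbor of $x$ and $y$ at distance 2 from $w$.

Pick $w_0\in W$. It satisfies the first inequality unless, up to symmetry, $d(s,x)=d(s,w_0)=k+1$ and $d(s,y)=k$. Here $k\ge1$. By (D2), $x$ has a neighbor $p\in W_s(w_0)$. A vertex $q\in R_s(w_0)$ is adjacent to $p$ and $y$, and $d(s,q)=k-1$. Hence $q\in N[y]\cap S_2(x)$. By (D2) with basepoint $x$, the vertex $q$ has a neighbor $w\in W$, and $d(s,w)\le k$.
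\end{proof}

\begin{lemma}\label{lem:descent}
Let $K$ be an admissible set meeting $B_{k-1}(s)$. Then every clique $\tau\subseteq K\cap S_k(s)$ has a common neighbor in $K\cap S_{k-1}(s)$.
\end{lemma}

\begin{proof}
We first show that if $K$ is an intersection of $m\ge0$ balls, then for any $x,y\in K$ and any vertex $s$ there is a geodesic from $x$ to $y$ in $K$ along which $d(s,\cdot)$ is a convex sequence. We use induction on $m$. If $m\ge1$, there is a geodesic in the first $m-1$ balls along which the distance to the center of the last ball is convex, and this geodesic lies in $K$. So for every $m$, the set $K$ contains a geodesic $(x_i)$ from $x$ to $y$. Choose one minimizing $\sum_i d(s,x_i)$. By Lemma~\ref{lem:midpoint}, applied to $x_{i-1}$ and $x_{i+1}$, the sequence $d(s,x_i)$ is convex.

A convex sequence whose last term is smaller than its first decreases at the first step. This proves the lemma when $\tau$ is a vertex. For $\tau=\{x_1,\dots,x_n\}$, let $K_j=K\cap N^*[\{x_1,\dots,x_j\}]$ and $K_0=K$. Each $K_j$ is admissible and contains $\tau$. If $K_{j-1}$ meets $B_{k-1}(s)$, then $x_j$ has a parent in $K_{j-1}$, and this parent lies in $K_j$. Thus $K_n$ meets $S_{k-1}(s)$.
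\end{proof}

\begin{lemma}\label{lem:contractible}
Every admissible set is contractible.
\end{lemma}

\begin{proof}
We use induction on $|K|$, the case $|K|=1$ being clear. Pick $s\in K$, let $k$ be the largest distance from $s$ to a vertex of $K$, and let $K'=K\cap B_{k-1}(s)$. For every clique $\tau\subseteq K\setminus K'$, the set $K'\cap N^*[\tau]$ is nonempty by Lemma~\ref{lem:descent}. These sets and $K'$ are admissible and smaller than $K$, so Lemma~\ref{lem:glue} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:geometry}}
The first assertion is Lemma~\ref{lem:examples}. The second follows from Lemma~\ref{lem:contractible}, since a descent complex is an increasing union of balls. Now let $G$ have a simply connected clique complex and satisfy (D1) at distance 3 and (D2) at distance 2. By Theorem~\ref{thm:CCHO}, $G$ is weakly modular. In particular, any two parents of a vertex at distance at least 2 from the basepoint have a common parent.

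We first prove (D1) for $s=s'$. Let $d(s,u)=k\ge3$. Suppose that a nonempty set $A\subseteq P_s(u)$ has a common neighbor $q\in S_{k-2}(s)$, and let $x\in P_s(u)\setminus A$. Pick $a\in A$, a common parent $q'$ of $a$ and $x$, and a common parent $t$ of $q$ and $q'$. Then $d(t,u)=3$ and $A\cup\{x\}\subseteq P_t(u)$. By (D1) at distance 3, the set $A\cup\{x\}$ has a common neighbor in $N[t]\subseteq B_{k-2}(s)$. By induction on $|A|$, the set $R_s(u)$ is nonempty.

For (D2), pick $q\in R_s(u)$. Then $P_q(u)=P_s(u)$, and so $W_q(u)=W_s(u)$. By (TC), every $x\in N[u]\cap S_k(s)$ has a neighbor in $P_s(u)$, whence $d(q,x)=2$. So (D2) for $s$ follows from (D2) for $q$.

The results of Subsection~\ref{sec:balls} are now available, and it remains to prove (D1) for $s\sim s'$. We may assume that $A=P_s(u)\cap P_{s'}(u)$ is nonempty. Pick $q\in R_s(u)$; we are done unless $d(s',q)=k-1$. The admissible set $N^*[A]$ contains $q$ and $R_{s'}(u)$. By Lemma~\ref{lem:descent}, it contains a vertex $p\in P_{s'}(q)$. Pick $t\in P_s(q)$ and $t'\in R_{s'}(q)$. Then $t\in P_{s'}(q)$, so $t'$ is adjacent to $t$ and to $p$. We have $d(s,t)=d(s',t')=k-3$. The paths from $u$ through $A$ and then through $q$ or $p$ show that $d(u,t)=d(u,t')=3$ and $A\subseteq P_t(u)\cap P_{t'}(u)$. By (D1) at distance 3, $A$ has a common neighbor in $N[t]\cap N[t']\subseteq B_{k-2}(s)\cap B_{k-2}(s')$. \qed

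\section{Minimal fillings of descent complexes}

We will deduce Theorem~\ref{thm:filling} from the following statement, which involves no hypothesis on dimension or homology.

\begin{theorem}\label{thm:projection}
Let $X$ be a descent complex and $\Gamma$ a nonempty finite subcomplex. Let $Y$ be a finite connected simplicial complex containing $\Gamma$, with $d_Y\ge d_X$ on $V(\Gamma)$. Then there is a map $r\colon V(Y)\to V(X)$, equal to the identity on $V(\Gamma)$, with the following property. For every vertex $v$ of $X$ outside the image of $r$, the inclusion $\Gamma\hookrightarrow X-v$ extends to a continuous map $Y\to X-v$.
\end{theorem}

\subsection{The lexicographic projection}
Write $d=d_X$, and let $K_0=\{t_1,\dots,t_m\}$ be a ball of $X$ containing $\Gamma$. For $1\le i\le m$ and $y\in V(Y)$, set
\[
\varphi_i(y)=\min_{x\in V(\Gamma)}\bigl(d_Y(y,x)+d(x,t_i)\bigr).
\]
To break ties, we also set $t_{m+i}=t_i$ and $\varphi_{m+i}=0$. Each $\varphi_i$ takes nonnegative integer values and changes by at most 1 along an edge of $Y$. Since $d_Y\ge d$ on $V(\Gamma)$, we have $\varphi_i(y)=d(y,t_i)$ for $y\in V(\Gamma)$ and $i\le m$.

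For $y\in V(Y)$ and $x\in K_0$, define the \emph{excess vector}
\[
e_y(x)=\bigl(\max\{d(x,t_i)-\varphi_i(y),\,0\}\bigr)_{1\le i\le 2m}.
\]
Its last $m$ entries determine $x$. Let $r(y)$ be the unique $x\in K_0$ for which $e_y(x)$ is lexicographically smallest. If $y\in V(\Gamma)$, then the first $m$ entries vanish for $x=y$ and for no other $x$. Hence $r(y)=y$.

\subsection{Proof of Theorem~\ref{thm:projection}}
Let $v$ be outside the image of $r$. If $v\notin K_0$, the extension exists because $K_0$ is contractible. So let $v\in K_0$, and set $a_i=d(v,t_i)$.

Let $\sigma$ be a simplex of $Y$. Call an index $i$ \emph{strict} for $\sigma$ if $\varphi_i(y)<a_i$ for some $y\in\sigma$. Call it \emph{binding} for $\sigma$ if $\varphi_i(y)\le a_i$ for all $y\in\sigma$. Since $\varphi_i$ varies by at most 1 on $\sigma$, every strict index is binding. For a strict index $i$, define
\[
A_i(\sigma)=K_0\cap B_{a_i-1}(t_i)\cap\bigcap_{\substack{j<i\\ j\text{ binding}}}B_{a_j}(t_j).
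\]
Let $C(\sigma)$ be the union of the sets $A_i(\sigma)$ over all strict indices $i$. Clearly $v\notin C(\sigma)$. When $\sigma$ grows, the set of strict indices grows and the set of binding indices shrinks. Therefore $\sigma\subseteq\sigma'$ implies $C(\sigma)\subseteq C(\sigma')$.

\begin{claim}\label{cl:nonempty}
If $y\in\sigma$, then $r(y)\in C(\sigma)$.
\end{claim}

\begin{proof}
It suffices to treat $\sigma=\{y\}$. Since $r(y)\ne v$, the vector $e_y(r(y))$ is lexicographically smaller than $e_y(v)$. Let $i$ be the first index at which they differ. Then $\varphi_i(y)<a_i$ and $d(r(y),t_i)<a_i$. For a binding index $j<i$, the $j$th entry of both vectors is $a_j-\varphi_j(y)$, so $d(r(y),t_j)\le a_j$. Hence $i$ is strict and $r(y)\in A_i(\sigma)$.
\end{proof}

\begin{claim}\label{cl:carrier}
The set $C(\sigma)$ is contractible.
\end{claim}

\begin{proof}
Write $A_i=A_i(\sigma)$, and let $C_n$ be the union of the $A_i$ with $i\le n$ strict. We show by induction on $n$ that for every admissible set $K$, the set $K\cap C_n$ is empty or contractible. The claim then follows from the case $n=2m$, $K=K_0$, and Claim~\ref{cl:nonempty}.

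We have $C_0=\varnothing$, and we may assume that $n$ is strict. If $K\cap C_{n-1}$ is empty, then $K\cap C_n=K\cap A_n$ is empty or admissible, and Lemma~\ref{lem:contractible} applies. Otherwise $K\cap C_{n-1}$ is contractible, and there is a strict index $l<n$ with $K\cap A_l\neq\varnothing$. Let
\[
K'=K\cap K_0\cap\bigcap_{\substack{j<l\\ j\text{ binding}}}B_{a_j}(t_j),\qquad\text{so that}\qquad K'\cap B_{a_l-1}(t_l)=K\cap A_l .
\]
Let $\tau$ be a clique of $(K\cap A_n)\setminus C_{n-1}$. Since $l$ is binding and $l<n$, the clique $\tau$ lies in $K'\cap B_{a_l}(t_l)$. Since it avoids $A_l$, it lies in $S_{a_l}(t_l)$. By Lemma~\ref{lem:descent}, $\tau$ has a common neighbor in $K\cap A_l$. Thus $(K\cap N^*[\tau])\cap C_{n-1}$ is nonempty. It is contractible by the induction hypothesis, applied to the admissible set $K\cap N^*[\tau]$. By Lemma~\ref{lem:glue}, $K\cap C_n$ is contractible.
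\end{proof}

By Claim~\ref{cl:nonempty}, the inclusion of $\Gamma$ maps each simplex $\sigma$ of $\Gamma$ into $X[C(\sigma)]$. We extend it to the other simplices of $Y$ by induction on their dimension, keeping this property. The boundary of $\sigma$ is mapped into $X[C(\sigma)]$ by monotonicity of $C$, and the extension over $\sigma$ exists by Claim~\ref{cl:carrier}. The resulting map takes values in $X-v$. \qed

\subsection{Proofs of Theorem~\ref{thm:filling} and Corollary~\ref{cor:filling}}
Since $X$ is contractible and $n$-dimensional, it has no nonzero $n$-cycles. Hence $\partial c\neq0$, and $c$ is the only $n$-chain of $X$ with boundary $\partial c$. Let $r$ be given by Theorem~\ref{thm:projection}, and let $v$ be a vertex outside its image. Since $\partial c$ bounds in $Y$, it bounds in $X-v$. Hence $c$ is a chain of $X-v$. So the image of $r$ contains all vertices of the support of $c$, which proves Theorem~\ref{thm:filling}.

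For the corollary, take for $c$ the mod 2 sum of the maximal simplices of $X$. A triangulated disc with inner degrees at least 6 is a systolic pseudomanifold, and its boundary bounds mod 2 in every surface $Y$ that fills it. If the boundary has length $b$, then $Y$ has $3|V(Y)|-b-3\chi(Y)$ edges and $2|V(Y)|-b-2\chi(Y)$ triangles. As $\chi(Y)\le1$, the inequalities for edges and triangles follow from the one for vertices. \qed

\section{Boundary rigidity of dismantlable complexes}

This section proves Theorem~\ref{thm:rigidity}. We follow the scheme of~\cite{BCC}, in which dominated vertices are deleted one at a time and the distance matrix is updated after each deletion. The new ingredient is Lemma~\ref{lem:test}, which recognizes dominated vertices from the distance matrix alone.

\subsection{The class and its boundary vertices}
Finite weakly bridged and Helly graphs are dismantlable, and they satisfy (D3) by Lemma~\ref{lem:examples}. So the last sentence of Theorem~\ref{thm:rigidity} follows from the next lemma.

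\begin{lemma}\label{lem:closure}
Condition {\rm (D3)} passes to retracts and to strong products.
\end{lemma}

\begin{proof}
Let $d(s,u)=k\ge1$ and let $\tau\subseteq B_k(s)$ be a clique containing $u$. In a retract, take the vertex $w$ given by (D3) in the ambient graph. Its image under the retraction lies in $B_{k-1}(s)$ and is within distance 1 of all vertices of $\tau$ and of all parents of $u$ in the retract.

In a strong product, define $w=(w_1,w_2)$ as follows. If $d(s_i,u_i)=k$, let $w_i$ be given by (D3) for the projection of $\tau$ to the $i$th factor. Otherwise let $w_i=u_i$. Again $w$ lies in $B_{k-1}(s)$ and is within distance 1 of all vertices of $\tau\cup P_s(u)$.
\end{proof}

From now on, $G$ is a finite graph with at least two vertices satisfying (D3), and $X$ is its clique complex. We will use the following observation.
\begin{equation}\label{eq:free}
\text{If the common neighbors of a clique $\rho$ form a nonempty clique, then $\rho\in\partial X$.}
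\end{equation}
Indeed, adding to $\rho$ all its common neighbors but one gives a free simplex. We say that $u\ne s$ is \emph{$s$-extremal} if no neighbor of $u$ is farther from $s$ than $u$.

\begin{lemma}\label{lem:key}
If $u$ is $s$-extremal, then all vertices of $N[u]\setminus W_s(u)$ belong to $\partial X$. Consequently:
\begin{enumerate}[(1)]
\item every geodesic of positive length extends to a geodesic ending in $\partial X$;
\item if $v$ dominates $u$, then all vertices of $N[u]\setminus\{v\}$ belong to $\partial X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in N[u]\setminus W_s(u)$, and let $\rho$ be a maximal clique of $N[u]\setminus W_s(u)$ containing $u$ and $y$. By maximality, all common neighbors of $\rho$ lie in the clique $W_s(u)$. Since $u$ is $s$-extremal, (D3) applies to $\rho$ and gives at least one common neighbor. By \eqref{eq:free}, $y\in\partial X$.

In particular an inner vertex is never extremal, which gives (1). If $v$ dominates $u$, then $u$ is $v$-extremal and $W_v(u)=\{v\}$, which gives (2).
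\end{proof}

For Helly complexes, (1) was proved in~\cite{Bl}, and (2) holds in every flag complex~\cite{BCC}.

\subsection{The computation of a dominated vertex}
Let $S$ be a set of vertices containing $V(\partial X)$, and let $D$ be the matrix of distances in $G$ between the vertices of $S$. By Lemma~\ref{lem:key}(2), all dominated vertices lie in $S$. For $u\in S$, let
\[
L=N(u)\cap S,\qquad E=\{s\in S: u\text{ is $s$-extremal}\}.
\]
Both sets can be read from $D$. Indeed, by Lemma~\ref{lem:key}(1), a vertex $s\in S\setminus\{u\}$ lies in $E$ if and only if there is no $t\in S\setminus\{u\}$ with $u\in I(s,t)$.

If $E$ is nonempty, pick any $s_0\in E$. Let $W'$ be the set of vertices of $L\cap P_{s_0}(u)$ that are adjacent to all other vertices of $L\cap P_{s_0}(u)$. Pick any maximal clique $\rho$ of $L\setminus W'$, with $\rho=\varnothing$ if $L=W'$. These sets can also be computed from $D$.

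\begin{lemma}\label{lem:test}
Let $u\in S$.
\begin{enumerate}[(1)]
\item A vertex $v\in L$ dominates $u$ if and only if $d(s,v)\le d(s,u)$ for all $s\in S\setminus\{u\}$.
\item The vertex $u$ is dominated by a vertex outside $S$ if and only if
\begin{enumerate}[(a)]
\item $E\ne\varnothing$ and $L\subseteq\bigcup_{s\in E}P_s(u)$, and
\item no vertex of $W'$ is adjacent to all vertices of $\rho$.
\end{enumerate}
\item If $v\notin S$ dominates $u$, then $d(s,v)=d(s,u)-1$ for $s\in E$, and $d(s,v)=d(s,u)$ for all other $s\in S\setminus\{u\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition is necessary. If $v$ does not dominate $u$, pick $x\in N(u)\setminus N[v]$ and extend the geodesic $(v,u,x)$ to a vertex $s\in S$. Then $d(s,v)>d(s,u)$.

(2) Suppose that $v\notin S$ dominates $u$. We prove (a). Let $\kappa$ be any maximal clique containing $u$; it contains $v$. Since $v$ is inner, $\kappa\setminus\{u\}$ is not free, so it has a common neighbor $u'\neq u$. By maximality of $\kappa$, $d(u,u')=2$. Extend a geodesic from $u$ to $u'$ to a vertex $s\in S$. Then $\kappa\setminus\{u\}\subseteq P_s(u)$. In particular $v$ is an $s$-parent of $u$, and since $N[u]\subseteq N[v]$, we get $s\in E$. Every vertex of $L$ lies in some such $\kappa$, so (a) holds.

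Now assume (a). It remains to show that (b) holds if and only if $u$ is dominated by a vertex outside $S$. By Lemma~\ref{lem:key}, every neighbor $y\notin S$ of $u$ lies in $W_s(u)$ for all $s\in E$. By (a), such a vertex $y$ is adjacent to all vertices of $L$. It is also adjacent to all other neighbors of $u$ outside $S$. So $y$ dominates $u$, and by Lemma~\ref{lem:key}(2) there is at most one such $y$.

If there is none, then $W'=W_{s_0}(u)$, and (D3) for the clique $\rho\cup\{u\}$ shows that (b) fails. Suppose that $y$ exists. The common neighbors of $\rho\cup\{u,y\}$ are the vertices of $L$ adjacent to all vertices of $\rho$. By maximality of $\rho$, they lie in the clique $W'$. Since $y$ is inner, \eqref{eq:free} shows that there are none. Thus (b) holds.

(3) If $s\in E$, then $v\in W_s(u)$ by Lemma~\ref{lem:key}. Otherwise $u$ has a neighbor $x$ with $d(s,x)=d(s,u)+1$. Since $x\in N[v]$, we get $d(s,v)\ge d(s,u)$. The reverse inequality holds because $v$ dominates $u$.
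\end{proof}

\subsection{The reconstruction and its complexity}
We describe a recursive algorithm. Its input is the distance matrix $D$ of a set $S\supseteq V(\partial X)$, where $X$ is the clique complex of a dismantlable graph $G$ satisfying (D3). Its output is $G$, with the vertices of $S$ labeled. If $|S|=1$, then $G$ has a single vertex, because by Lemma~\ref{lem:key}(1) any larger graph has at least two boundary vertices. Otherwise $G$ has a dominated vertex, and we find one, say $u$, by Lemma~\ref{lem:test}. There are two cases.

\begin{case}
The vertex $u$ is dominated by a vertex $v\in S$.
\end{case}
By Lemma~\ref{lem:key}(2), $N(u)=L$. We set $S'=S\setminus\{u\}$.

\begin{case}
The vertex $u$ is dominated by a vertex $v\notin S$.
\end{case}
By Lemma~\ref{lem:key}(2), $N(u)=L\cup\{v\}$. We set $S'=(S\setminus\{u\})\cup\{v\}$ and compute the distances from $v$ by Lemma~\ref{lem:test}(3).

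\medskip
In both cases $G-u$ is a retract of $G$. So it is isometric in $G$, dismantlable, and satisfies (D3), and we know the distance matrix of $S'$ in it. A vertex of $G-u$ outside $S'$ is inner in $X$ and is not adjacent to $u$. The cliques containing it have the same common neighbors in $G$ and in $G-u$, so it is inner in $X-u$. Thus $S'\supseteq V(\partial(X-u))$. We reconstruct $G-u$ recursively, and then add $u$ with its known set of neighbors.

The algorithm uses nothing but $D$, and it is correct for every complex of the class having this matrix. Hence the class is boundary rigid. There are $n-1$ steps, and $|S|\le n_0$ throughout. For each $u\in S$, the sets $L$, $E$, $W'$, $\rho$ and the tests of Lemma~\ref{lem:test} take $O(n_0^2)$ time, with $\rho$ chosen greedily. The total time is $O(n\cdot n_0^3)$, and Theorem~\ref{thm:rigidity} is proved. \qed

\section{Biautomaticity of descent groups}

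We now prove Theorem~\ref{thm:groups}. Let $G$ be a descent graph. A \emph{$z$-trail} from $u$ is an infinite sequence $u=u_0,u_1,\dots$ with $u_{j+1}\in R_z(u_j)$ for all $j$. Consecutive terms are at distance at most 2, and $u_j=z$ exactly when $j\ge d(u,z)/2$. Trails play the role of the directed geodesics of systolic complexes~\cite{JaSw} and of bi-Helly graphs (see~\cite{HoHu}), and of the normal clique-paths of Helly graphs~\cite{CCGHO}. As in these works and in~\cite{Sw}, we show that they fellow travel and are recognized locally.

\subsection{The fellow traveler property}

\begin{lemma}\label{lem:start}
If $(u_j)$ and $(u'_j)$ are $z$-trails and $d(u_0,u_0')\le1$, then $d(u_j,u_j')\le2$ for all $j$.
\end{lemma}

\begin{proof}
Suppose first that $d(z,u_0)=d(z,u_0')$. We show that $u_j$ and $u'_j$ have a common parent or are both equal to $z$. For $j=0$ this follows from (TC). Let $q$ be a common parent of $u_j$ and $u_j'$. If $d(z,u_j)\le2$, the next terms are both $z$. Otherwise $u_{j+1},u'_{j+1}\in P_z(q)$, and any vertex of $R_z(q)$ is a common parent of them.

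Now suppose that $u_0'\in P_z(u_0)$. If $u'_j\in P_z(u_j)$ and $d(z,u_j)\ge3$, then $u_{j+1}\in P_z(u_j')$, and therefore $u'_{j+1}\in P_z(u_{j+1})$. Once $d(z,u_j)\le2$, the next terms are both $z$.
\end{proof}

\begin{lemma}\label{lem:end}
Let $z\sim z'$. If $(u_j)$ is a $z$-trail and $(u_j')$ is a $z'$-trail from the same vertex $u$, then $d(u_j,u'_j)\le14$ for all $j$.
\end{lemma}

\begin{proof}
Suppose first that $u$ is \emph{equidistant}, i.e., $d(z,u)=d(z',u)$. We prove the bound $4$ in this case. We construct equidistant vertices $m_0=u,m_1,\dots$ such that $u_j$ and $m_j$ have a common $z$-parent. Suppose that $m_j$ is constructed and $l=d(z,m_j)\ge3$. By (D1), choose $m_{j+1}\in B_{l-2}(z)\cap B_{l-2}(z')$ adjacent to all vertices of $P_z(m_j)\cap P_{z'}(m_j)$.

The vertex $u_{j+1}$ is adjacent to the common parent of $u_j$ and $m_j$, so $d(m_j,u_{j+1})=2$. Moreover $d(z',m_j)=l$ and $d(z',u_{j+1})\le l-1$. By Lemma~\ref{lem:midpoint}, $m_j$ and $u_{j+1}$ have a common neighbor $w$ with $d(z',w)\le l-1$. Necessarily $d(z,w)=l-1$. Thus $w\in P_z(m_j)\cap P_{z'}(m_j)$, and $w\sim m_{j+1}$. It follows that $m_{j+1}$ is at distance $l-2$ from $z$ and $z'$, and that $u_{j+1},m_{j+1}\in P_z(w)$. Any vertex of $R_z(w)$ is a common $z$-parent of these two vertices.

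The choice of the $m_j$ is symmetric in $z$ and $z'$. So $d(u_j,m_j)\le2$ and $d(u'_j,m_j)\le 2$ as long as $m_j$ is defined. Afterwards $u_j=z$ and $u_j'=z'$. This gives the bound 4.

In general, call a vertex $x$ \emph{near} if $d(z',x)=d(z,x)+1$. By symmetry we may assume that $u$ is near. If $x\ne z$ is near, then $P_z(x)\subseteq P_{z'}(x)$. Let $J$ be the first index such that $d(z,u'_J)\le1$ or $u'_{J+1}$ is not near. For $j<J$, both $u_j'$ and $u'_{j+1}$ are near and $d(z,u_j')\ge 2$, so $u'_{j+1}\in R_z(u'_j)$. Thus $u_0',\dots,u_J'$ is the beginning of a $z$-trail $(v_j)$. By Lemma~\ref{lem:start}, it suffices to prove that $d(v_j,u'_j)\le12$ for $j>J$. This is clear if $d(z,u_J')\le1$, since then $v_j=z$ and $u'_j=z'$.

Otherwise, a geodesic from $u'_J$ to $u'_{J+1}$ contains a near vertex $x\in N[u_J']$ followed by a vertex $y\in P_{z'}(x)$ that is not near. Note that $x\ne z$. If $y$ is equidistant, set $m=y$. If not, then $d(z,y)=d(z,x)+1$, and we pick $m\in W_{z'}(x)$. This vertex is within distance 1 of $y$ and of every $z$-parent of $x$, so $d(z,m)=d(z,x)=d(z',m)$. In both cases $m$ is equidistant and $d(u'_J,m)\le2$. Compare $(v_{J+j})_j$ with a $z$-trail from $m$, the latter with a $z'$-trail from $m$, and this one with $(u'_{J+j})_j$. By Lemma~\ref{lem:start} and the equidistant case, each comparison costs at most 4.
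\end{proof}

\subsection{Local recognition of trails}

\begin{lemma}\label{lem:local}
Let $v\ne z$ and $t\in R_z(v)$. Then for every vertex $u$, we have $v\in R_z(u)$ if and only if $v\in R_t(u)$.
\end{lemma}

\begin{proof}
Say that $t$ \emph{sees} a vertex $x\neq t$ if $t\in I(x,z)$ and $P_z(x)=P_t(x)$. Then $t$ sees $v$. Suppose that $t$ sees $x$, and let $y\sim x$. We assert that $x\in P_z(y)$ if and only if $x\in P_t(y)$, and that in this case $t$ sees $y$.

If $x\notin P_z(y)$, then by (TC) the vertex $y$ is within distance 1 of a vertex of $P_z(x)=P_t(x)$. So $d(t,y)\le d(t,x)$ and $x\notin P_t(y)$. If $x\in P_z(y)$, then $t\in I(y,z)$, $x\in P_t(y)$, and $P_t(y)\subseteq P_z(y)$. Moreover, a vertex $q\in R_z(y)$ lies in $P_z(x)=P_t(x)$ and is adjacent to all vertices of $P_z(y)$. Hence $P_z(y)\subseteq P_t(y)$, and the assertion follows.

Since $v\notin\{z,t\}$, either membership in the statement gives a path $(v,y,u)$ along which the distance to $z$, respectively to $t$, increases. Applying the assertion twice, we see that both distances increase along this path and that $P_z(u)=P_t(u)$. Both memberships then say that $v$ is a common neighbor of this set.
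\end{proof}

A \emph{finite trail} is a sequence $u_0,\dots,u_n$ with $n\ge1$, obtained by stopping a $u_n$-trail at the first occurrence of $u_n$. By Lemma~\ref{lem:local} and downward induction on $j$, a sequence is a finite trail if and only if
\begin{equation}\label{eq:local}
1\le d(u_{n-1},u_n)\le 2\qquad\text{and}\qquad u_{j+1}\in R_{u_{j+2}}(u_j)\ \text{ for }0\le j\le n-2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:groups}}
Let a group $H$ act geometrically on $G$, i.e., by automorphisms, with finite vertex stabilizers and finitely many orbits of vertices. Choose a set $O$ of orbit representatives and $o\in O$. Consider the finite alphabet of triples $(x,g,y)$ with $x,y\in O$, $g\in H$, and $d(x,gy)\le2$, where $(x,g,y)$ represents $g$. Let $\mathcal W$ consist of the words
\[
(x_0,g_1,x_1)(x_1,g_2,x_2)\cdots(x_{n-1},g_n,x_n)
\]
with $x_0=x_n=o$ such that the vertices $u_j=g_1\cdots g_jx_j$ form a finite trail, together with the one-letter words $(o,g,o)$ with $go=o$.

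Condition \eqref{eq:local} is $H$-invariant, so it involves only the last letter and the pairs of consecutive letters. Hence $\mathcal W$ is a regular language. If $ho\neq o$, take a finite trail from $o$ to $ho$ and write $u_j=h_jx_j$ with $x_j\in O$, $h_0=1$, and $h_n=h$. Setting $g_j=h_{j-1}^{-1}h_j$ gives a word of $\mathcal W$ representing $h$. All such words have length $\lceil d(o,ho)/2\rceil$, so $\mathcal W$ maps onto $H$ with finite fibers.

By Lemmas~\ref{lem:start} and~\ref{lem:end}, two trails whose origins and targets are at distance at most $C$ stay at a distance bounded in terms of $C$. Since the action is geometric, $\mathcal W$ has the two-sided fellow traveler property. Therefore it is a biautomatic structure on $H$ \cite[Lemma 2.5.5]{ECH}. \qed

\section{Final remarks}

In~\cite{BCC}, a class is said to have the \emph{minimal filling property} if $|V(X)|\le|V(Y)|$ whenever $X$ and $Y$ belong to the class, have the same boundary, and satisfy $d_X\le d_Y$ on it. The \emph{universal} property allows an arbitrary complex $Y$. Since descent complexes are contractible, Corollary~\ref{cor:filling} shows that descent pseudomanifolds have the minimal filling property. In a branching complex, however, the boundary need not enclose all vertices, and both properties can fail.

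\begin{example}\label{ex:fail}
In the triangular grid, let $T$ be a triangle of side $N\ge2$. Let $Z$ be the union of all grid triangles meeting a straight path with $N$ edges, called the axis of $Z$. Then $Z$ is a disc with $3N+7$ vertices, and its axis avoids its boundary. Let $X$ be obtained by gluing a copy of $Z$ along its axis to each side of $T$. This complex is simply connected and its links have no cycles shorter than 6, so it is systolic. Its boundary consists of the three disjoint boundary cycles of the copies of $Z$. It has diameter at most $N+2$ and more than $N^2/2$ vertices.

Let $Y$ consist of three disjoint copies of $Z$, each joined to a new common vertex by a path with $N+2$ edges. Then $Y$ is systolic, $\partial Y=\partial X$, and $d_Y\ge d_X$ on the boundary. However, $Y$ has only $12N+25$ vertices. The same construction works for CAT(0) square complexes. One takes an $N\times N$ grid and glues to each side an $(N+2)\times2$ grid along the $N$ central edges of its middle line.
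\end{example}

Theorem~\ref{thm:filling} does not describe the case of equality. In the Riemannian setting, uniqueness of the minimal filling implies boundary rigidity, which suggests the following question.

\begin{question}
In Corollary~\ref{cor:filling}, suppose that $Y$ is a pseudomanifold with boundary $\partial X$ and that $|V(Y)|=|V(X)|$. Is $Y$ isomorphic to $X$?
\end{question}

Theorem~\ref{thm:rigidity} gives a sufficient condition for boundary rigidity, and not the characterization asked for in~\cite{BCC}. It does not cover all finite descent complexes, since (D3) is not assumed in their definition.

\begin{question}
Is the class of all finite descent complexes boundary rigid? Is every finite descent graph dismantlable?
\end{question}

Finally, our trails exist because all parents of a vertex have a common parent. In a weakly modular graph this is only guaranteed for two parents at a time.

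\begin{question}
Is every group acting geometrically on a weakly modular graph biautomatic?
\end{question}

\end{document}
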